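\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Links and tangent cones of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypersurface singularities, links of singularities, tangent cones,
rational cuspidal curves, multiplicity}
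\subjclass[2020]{Primary: 14J17, 32S25; Secondary: 32S50, 14H50}

\begin{document}

\begin{abstract}
For every surface germ in $\setC^3$ we prove that the fundamental group of the
link maps onto that of the projectivized tangent cone. The cone may be weighted
and it may have multiple components. This gives the exact class of plane curves
which support tangent cones of singularities with rational homology sphere
links. For such singularities, with no non-degeneracy assumption, we deduce that
the embedded topological type determines the multiplicity among the germs whose
tangent cone does not have exactly two components. The two-component case of
Zariski's conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon(\setC^3,0)\to(\setC,0)$ define an isolated singularity. Its simplest
analytic invariants are the multiplicity $m(f)$ and the tangent cone. Zariski
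asked whether the embedded topological type determines the former, and whether
it determines the topology of the latter \cite{Za}. The multiplicity is constant
in $\mu$-constant families, by a theorem of Fern\'andez de Bobadilla and
Pe{\l}ka \cite{BP}. On the other hand, topologically equivalent isolated
singularities with different multiplicities were recently announced in $\setC^4$
\cite{OAI}. So it is natural to look for topological conditions which prevent
such behaviour.

In the theory of surface singularities the usual condition is that the link $K$
be a rational homology sphere. Under it, the multiplicity was recovered from $K$
by Mendris and N\'emethi for suspensions of irreducible plane curves \cite{MN},
and by Braun and N\'emethi for germs with non-degenerate Newton principal part
\cite{BN}. Both proofs begin by translating $H_1(K,\setQ)=0$ into a restriction
on the equation. In the non-degenerate case the restriction is that the Newton
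boundary contains no lattice point with three positive coordinates. Both
translations use an explicit resolution, which is not available for a general
germ.

Here we give a translation which applies to all germs. For a vector $w$ of
positive integer weights, let $C_w$ be the reduced curve cut out in the weighted
projective plane $\setP(w)$ by the initial form of $f$. Following points of the
surface towards the origin gives a homomorphism
$\rho_w\colon\pi_1(K)\to\pi_1(C_w)$, see \ref{rho}.

\begin{theorem}\label{th:1}
For every reduced germ $f\colon(\setC^3,0)\to(\setC,0)$ and every $w$, the
homomorphism $\rho_w\colon\pi_1(K)\to\pi_1(C_w)$ is surjective.
\end{theorem}

The singularity need not be isolated in this statement. In the remaining results
it is.

Call a projective curve a \emph{bouquet} if each of its irreducible components is
homeomorphic to $S^2$ (that is, rational and cuspidal), and there is a point
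which lies on all the components and is the only common point of any two of them.

\begin{corollary}\label{cor:1}
If the link of an isolated singularity is a rational homology sphere, then $C_w$
is a bouquet for every $w$ and in every system of coordinates. Conversely, every
bouquet in $\setP^2$ supports the tangent cone of such a singularity.
\end{corollary}

For the application to Zariski's questions take $w=(1,1,1)$. Let
$C(f)\subset\setP^2$ be the resulting curve, and let $r(f)$ be the number of its
irreducible components. Let $c(f)$ be the number of independent cycles of a good
resolution graph. Finally, let $\Delta_f$ be the characteristic polynomial of the
monodromy. It depends only on the embedded topological type \cite{Le}.

\begin{theorem}\label{th:2}
Let $f$ and $g$ be isolated singularities in $\setC^3$ with $\Delta_f=\Delta_g$.
\begin{enumerate}[(a)]
\item If $m(f)<m(g)$, then $2\le r(f)\le c(f)+2$.
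\item Suppose that the links are rational homology spheres. If $r(f)\ne2$ and
$r(g)\neq2$, then $m(f)=m(g)$.
\item Suppose that the links are rational homology spheres. If $m(f)=m(g)$, then
$C(f)$ and $C(g)$ are homeomorphic.
\end{enumerate}
\end{theorem}

Thus, for rational homology sphere links, a counterexample to the multiplicity
conjecture has a single possible shape: the tangent cone of the germ with smaller
multiplicity is supported on two rational cuspidal curves with one common point.

We add some comments on earlier work and on the scope of the results.

\begin{itemize}
\item For a reduced initial form, Theorem \ref{th:1} for isolated singularities
is easy: the strict transform is normal, so a resolution has connected fibres
over $C_w$. This is the familiar relation between rational cuspidal curves and
superisolated or weighted L\^e--Yomdin singularities \cite{ALM,ACM}. The new case
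is that of multiple components. There the strict transform need not be normal,
and a loop of $C_w$ could a priori be cut open by the normalization. For
instance, \ref{cor:1} says that if $P$ is a nodal cubic, then no isolated
singularity $P^n+(\text{higher order terms})$ has a rational homology sphere
link.

\item The proof passes to a covering of a neighbourhood of $C_w$ and studies a
lift of the surface to it. This device is borrowed from Nori's weak Lefschetz
theorem for curves on surfaces \cite{Nori}. We combine it with Mumford's negative
definiteness \cite{Mu}, applied on two surfaces at once.

\item A'Campo's formula \cite{AC} shows that $\Delta_f$ detects $m(f)$ when
$\chi(\setP^2\setminus C(f))\ne0$. This criterion is well known, and it covers
$r(f)=1$. What \ref{th:1} adds is control of this Euler characteristic by the
link.

\item We do not prove Zariski's conjecture for all rational homology sphere
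links. The case $r=2$ is not a degenerate one: many of the germs treated in
\cite{BN} belong to it, so \ref{th:2} does not contain the result of that
article. Example \ref{ex:two} shows that this case cannot be decided from
$\Delta_f$ alone.
\end{itemize}

Section \ref{s:prel} fixes notation, and Section \ref{s:proof} proves
\ref{th:1}. Section \ref{s:qhs} contains the proof of \ref{cor:1} and its
consequences for Newton boundaries of degenerate germs. Theorem \ref{th:2} is
proved in Section \ref{s:mult}.

\section{Weighted tangent cones}\label{s:prel}

\subsection{The weighted blow up}

\begin{para}
Let $f\colon(\setC^3,0)\to(\setC,0)$ be a reduced germ. For a small open ball $B$
centred at $0$, put $X=\{f=0\}\cap B$. Then $X\setminus0$ is homotopy equivalent
to the link $K$, and it is connected \cite[Theorems 2.10 and 5.2]{Mi}.

Fix positive integers $w=(w_1,w_2,w_3)$ with greatest common divisor $1$. Let
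$f_w$ be the sum of the terms of $f$ of lowest weighted degree, and let $d>0$ be
this degree. We write $C=C_w$ for the reduced curve
$\{f_w=0\}\subset\setP(w)$. Any two curves in $\setP(w)$ meet. In particular, $C$
is connected.
\end{para}

\begin{para}\label{blow}
Let $\sigma\colon Y\to\setC^3$ be the weighted blow up, with exceptional divisor
$S=\setP(w)$. Its first chart is the quotient of $\setC^3$, with coordinates
$(t,u_2,u_3)$, by a cyclic group of order $w_1$ acting freely in codimension one.
In this chart
\[
\sigma(t,u_2,u_3)=(t^{w_1},\,t^{w_2}u_2,\,t^{w_3}u_3),\qquad
f\circ\sigma=t^d\bigl(f_w(1,u_2,u_3)+t\cdot(\cdots)\bigr).
\]
The other two charts are similar. Let $X'$ be the strict transform of $X$ and set
$e=w_1w_2w_3$. We use the following standard facts.
\begin{enumerate}[(a)]
\item $X'\cap S=C$ as sets, and $X'\setminus C$ is isomorphic to $X\setminus0$.
\item $Y$ is normal and Cohen--Macaulay. If $D$ is a Weil divisor on an open
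subset of $Y$, then $eD$ is Cartier.
\item $\calO(-eS)$ is ample on $S$.
\item $\calO(eX')\cong\calO(-deS)$ over $B$.
\end{enumerate}
For (b), take the norm of a local equation of the preimage of $D$ in a chart. For
(d), note that the divisor of $f\circ\sigma$ is $X'+dS$.
\end{para}

\begin{para}\label{rho}
Choose an open neighbourhood $N$ of $C$ in $Y$ which deformation retracts onto
$C$; it exists because the pair $(Y,C)$ can be triangulated. Since $\sigma$ is
proper, $X'\subset N$ when $B$ is small enough. We define $\rho_w$ as the
composition
\[
\pi_1(K)\cong\pi_1(X'\setminus C)\longrightarrow\pi_1(N)\cong\pi_1(C).
\]
\end{para}

\subsection{Intersection numbers on normal surfaces}

\begin{para}
On a normal analytic surface, Mumford \cite{Mu} defines a rational intersection
number $D\cdot E$ of a Weil divisor $D$ with a compact irreducible curve $E$. It
is additive in $D$ and symmetric on compact curves. It is non-negative if $D$ is
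effective and does not contain $E$. For a Cartier divisor $D$ it is the degree of
$\calO(D)$ on $E$.

Our surfaces may have infinitely many compact curves, so we record the form of
Mumford's argument that we need.
\end{para}

\begin{lemma}\label{lem:neg}
Let $F$ be an effective Cartier divisor on a normal analytic surface. Assume that
$F\cdot E<0$ for every compact irreducible curve $E\subset\supp F$. Then $D^2<0$
for every non-zero divisor $D$ whose support is compact and contained in
$\supp F$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_k$ be the components of $D$, and let $a_i>0$ be the coefficient
of $E_i$ in $F$. Put $F_0=\sum a_iE_i$. The divisor $F-F_0$ is effective and
contains no $E_i$, hence $F_0\cdot E_i\le F\cdot E_i<0$. Write
$D=\sum x_ia_iE_i$. Then
\[
D^2=\sum_i x_i^2a_i\,(F_0\cdot E_i)
-\sum_{i<j}(x_i-x_j)^2a_ia_j\,(E_i\cdot E_j)<0.\qedhere
\]
\end{proof}

\section{The fundamental group of the tangent cone}\label{s:proof}

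\subsection{Coverings of a neighbourhood}

\begin{para}\label{cover}
Let $p\colon\widetilde N\to N$ be a covering, possibly of infinite degree. Give
$\widetilde N$ the induced analytic structure. We work in the open set
$U=p^{-1}(N\cap\sigma^{-1}B)$, and we put
\[
\widetilde X=p^{-1}(X'),\qquad \widetilde S=p^{-1}(S\cap N),\qquad
\widetilde C=p^{-1}(C).
\]
These are closed analytic subsets of $U$. Property \ref{blow}(b) is local, so it
holds on $U$. A compact irreducible curve $\Gamma\subset\widetilde S$ is mapped
by $p$ onto a curve of $S$. Therefore \ref{blow}(c) and (d) give
\begin{equation}\label{eq:signs}
\deg\calO(e\widetilde S)|_\Gamma<0,\qquad
\deg\calO(e\widetilde X)|_\Gamma>0.
\end{equation}
\end{para}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Divide the irreducible components of $\widetilde X$ into two sets, with unions
$X_0$ and $X_1$. If $X_0\cap X_1$ is a compact subset of $\widetilde C$, then it
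is empty.
\end{proposition}

\begin{proof}
Suppose that it is not empty. The Cartier divisors $eX_0$ and $eX_1$ have no
common component, so they meet in pure dimension one. Let $Z$ be the cycle of
their scheme-theoretic intersection. It is a non-zero effective $1$-cycle with
compact support in $\widetilde C$. By \eqref{eq:signs},
\begin{equation}\label{eq:pos}
\deg\calO(eX_0)|_Z+\deg\calO(eX_1)|_Z=\deg\calO(e\widetilde X)|_Z>0.
\end{equation}
We show that both summands are negative.

Let $\{i,j\}=\{0,1\}$, and let $\nu_i\colon W_i\to X_i$ be the normalization of
the reduced surface $X_i$. Put $D_i=\nu_i^*(eX_j)$. This is a non-zero effective
Cartier divisor on $W_i$. Its support is compact because $\nu_i$ is finite.
Moreover,
\begin{equation}\label{eq:cycle}
Z=e\,(\nu_i)_*D_i.
\end{equation}
Indeed, $U$ is Cohen--Macaulay, so the coefficient of a curve in $Z$ can be
computed by restricting a local equation of $eX_j$ to the components of $eX_i$,
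each counted $e$ times. The order of such a restriction can in turn be computed
on the normalization. (These are statements of local algebra; see
\cite[Lemma 1.7.2 and Example 1.2.3]{Fu}.)

By \eqref{eq:cycle} and the projection formula,
\[
\deg\calO(eX_j)|_Z=e\,D_i^2.
\]
Now put $F_i=\nu_i^*(e\widetilde S)$. This is an effective Cartier divisor, since
no component of $X_i$ lies in $\widetilde S$, and its support contains that of
$D_i$. The finite map $\nu_i$ sends each compact curve of $\supp F_i$ onto a
compact curve of $\widetilde S$. By \eqref{eq:signs}, $F_i$ has negative degree
on every such curve. Lemma \ref{lem:neg} gives $D_i^2<0$ for $i=0$ and for $i=1$.
This contradicts \eqref{eq:pos}.
\end{proof}

\subsection{Proof of Theorem \ref{th:1}}

\begin{para}\label{lift}
Let $p\colon\widetilde N\to N$ be the connected covering which corresponds to the
image of $\rho_w$. We must show that it has degree one. The retraction of $N$
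onto $C$ lifts, so $\widetilde C$ is connected.

Put $X^\circ=X'\setminus C$. By the choice of $p$, the inclusion
$X^\circ\subset N$ lifts to a map $s\colon X^\circ\to U$. Its image is a
connected component of $p^{-1}(X^\circ)=\widetilde X\setminus\widetilde C$. An
irreducible component of $\widetilde X$ stays connected when $\widetilde C$ is
removed from it. Hence what remains of it either lies in $s(X^\circ)$ or is
disjoint from $s(X^\circ)$. Let $X_0$ be the union of the components of the first
kind, and $X_1$ the union of the others. Then $X_0$ is the closure of
$s(X^\circ)$ in $U$, and $X_0\cap X_1\subset\widetilde C$.
\end{para}

\begin{lemma}\label{lem:compact}
The set $X_0\cap\widetilde C$ is compact.
\end{lemma}

\begin{proof}
Let $\nu\colon W\to X'$ be the normalization. The map $s\circ\nu$ is defined on
$W\setminus\nu^{-1}(C)$, and we claim that it extends continuously to $W$.

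Every point of $W$ has a connected neighbourhood $V$ whose image lies in an open
subset of $N$ over which $p$ is trivial. As $W$ is normal, $V\setminus\nu^{-1}(C)$
is connected. So $s\circ\nu$ maps it into a single sheet, and this sheet defines
the extension over $V$. The local extensions agree by density. We get a map
$\bar s\colon W\to U$ with $p\circ\bar s=\nu$.

The map $\nu$ is proper as a map to $N\cap\sigma^{-1}B$, hence $\bar s$ is proper.
Its image is therefore closed, so it equals $X_0$. Consequently
$X_0\cap\widetilde C=\bar s(\nu^{-1}(C))$, which is compact.
\end{proof}

\begin{para}
By \ref{lem:compact} and \ref{prop:key}, the surfaces $X_0$ and $X_1$ are
disjoint. Thus $X_1$ is open and closed in $\widetilde X$. The connected set
$\widetilde C$ meets $X_0$, so it misses $X_1$.

On the other hand, $\widetilde X\to X'$ is a covering of a connected space. Any
non-empty open and closed subset of $\widetilde X$ maps onto $X'$, and so it
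meets $\widetilde C$. We conclude that $X_1$ is empty. Hence
$p^{-1}(X^\circ)=s(X^\circ)$ and $p$ has degree one. This proves \ref{th:1}.\qed
\end{para}

\subsection{Comparison with the resolution graph}

\begin{para}\label{graph}
Let $D$ be a connected reduced compact curve. Its \emph{incidence graph} has one
vertex for each irreducible component and one for each singular point. It has one
edge for each local branch at a singular point, joining the point to the
component which contains the branch. Let $c(D)$ be the first Betti number of this
graph, and let $g(D)$ be the sum of the geometric genera of the components.

The first homology of the normalization injects into $H_1(D,\setQ)$, and the
quotient is the first homology of the incidence graph. In particular,
\begin{equation}\label{eq:b1}
b_1(D)=2g(D)+c(D).
\end{equation}

From now on $f$ is an isolated singularity. If $E$ is the exceptional curve of
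any resolution, then $b_1(K)=b_1(E)$, because the intersection form is
non-degenerate \cite{Mu}. If the resolution is good, the incidence graph of $E$
is a subdivision of the dual graph, so $c(E)=c(f)$.
\end{para}

\begin{corollary}\label{cor:cycles}
For every $w$ one has $b_1(C_w)\le b_1(K)$ and $c(C_w)\le c(f)$.
\end{corollary}

\begin{proof}
The first inequality is immediate from \ref{th:1}. For the second, take a good
resolution which dominates $X'$. It retracts onto its exceptional curve $E$, and
$E$ is mapped to $C$. So $\rho_w$ factors through $\pi_1(E)$, and
$H_1(E,\setQ)\to H_1(C,\setQ)$ is onto.

On each component of $E$ the map to $C$ is either constant or factors through the
normalization of $C$. Hence there is an induced surjection between the first
homology groups of the two incidence graphs.
\end{proof}

\section{The case of rational homology sphere links}\label{s:qhs}

\subsection{The structure of the tangent cone}

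\begin{lemma}\label{lem:bouquet}
A reduced curve $C\subset\setP(w)$ is a bouquet if and only if $b_1(C)=0$.
\end{lemma}

\begin{proof}
A bouquet is a one-point union of spheres, so $b_1=0$. Conversely, let
$b_1(C)=0$. By \eqref{eq:b1} the components are rational and the incidence graph
is a tree. So no component has two branches at a point, and each component is
homeomorphic to its normalization $\setP^1$.

Two distinct components $C_i$ and $C_j$ meet. They meet in a single point
$p_{ij}$, since two common points would give a cycle. Consider three components
$C_i$, $C_j$, $C_k$. If $p_{ij}$, $p_{jk}$, $p_{ik}$ were all distinct, we would
again get a cycle. If two of these points coincide, that point lies on all three
components, so all three coincide. It follows that $p_{ij}$ does not depend on
$i$ and $j$.
\end{proof}

\begin{proof}[Proof of \ref{cor:1}]
The first statement follows from \ref{cor:cycles} and \ref{lem:bouquet}.

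For the converse, let $C=\{P=0\}\subset\setP^2$ be a bouquet of degree $m$. If
$m=1$, take $z_1^2+z_2^3+z_3^5$. If $m\geq2$, choose a linear form $\ell$ which
does not vanish at any singular point of $C$, and take the superisolated germ
$P+\ell^{m+1}$ (cf.\ \cite{ALM}). In a chart of the ordinary blow up its strict
transform is $P+t\ell^{m+1}=0$, which is smooth along $C$. So the singularity is
isolated and has a resolution with exceptional curve $C$. Hence
$b_1(K)=b_1(C)=0$.
\end{proof}

\subsection{The Newton boundary of a degenerate germ}

For a non-degenerate germ with rational homology sphere link, the vertices of the
Newton boundary lie on the coordinate planes, and the edges which do not lie on
these planes are primitive \cite[\S2.3]{BN}. The first property holds in general,
and the second one holds up to taking a power.

\begin{proposition}\label{prop:newton}
Let $f$ be any isolated singularity whose link is a rational homology sphere.
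\begin{enumerate}[(a)]
\item Every vertex of the Newton boundary of $f$ lies on a coordinate plane.
\item If a compact edge does not lie on a coordinate plane, then the part of $f$
supported on it is a monomial times a power of one irreducible binomial.
\end{enumerate}
\end{proposition}

\begin{proof}
The part of $f$ supported on a vertex or a compact edge equals $f_w$ for a
suitable $w$. For a vertex with three positive coordinates, $C_w$ would be the
coordinate triangle, which is not a bouquet. This proves (a).

For an edge we can write
\[
f_w=\lambda z^\alpha\prod_{i=1}^k\bigl(z^\beta-\lambda_iz^\gamma\bigr)^{n_i},
\]
where $\beta-\gamma$ is primitive, the non-constant monomials $z^\beta$ and
$z^\gamma$ have no common variable, and the $\lambda_i$ are distinct and
non-zero. Suppose that $k\ge2$.

Assume first that all three variables occur in $z^{\beta+\gamma}$. After a
permutation, one of the two monomials is a power of $z_3$ and the other involves
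both $z_1$ and $z_2$. Then all the binomial curves pass through $[1:0:0]$ and
$[0:1:0]$, which is impossible in a bouquet.

Otherwise one variable, say $z_3$, does not occur in $z^{\beta+\gamma}$. Then it
divides $z^\alpha$, because the edge does not lie on a coordinate plane. The
binomial curves meet each other at $[0:0:1]$, and the component $\{z_3=0\}$ of
$C_w$ misses this point. Again $C_w$ is not a bouquet. Hence $k=1$.
\end{proof}

\section{The multiplicity}\label{s:mult}

\subsection{Lefschetz numbers}

\begin{para}
Let $h$ be the monodromy of $f$, acting on the second homology of the Milnor
fibre. For $k\ge1$ put $\Lambda_k(f)=1+\tr(h^k)$. These numbers are determined by
$\Delta_f$.

Take an embedded resolution of $f$. Let $S_i$ be its exceptional components, $N_i$
the order of $f$ along $S_i$, and $S_i^\circ$ the part of $S_i$ which lies on no
other component of the total transform. A'Campo's formula \cite{AC} says that
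\[
\Lambda_k(f)=\sum_{N_i\mid k}N_i\,\chi(S_i^\circ).
\]

Write $m=m(f)$ and $C=C(f)$. We may obtain the resolution by blowing up the
origin and then modifying only over $C$. The first exceptional divisor has
$N_1=m$ and $S_1^\circ=\setP^2\setminus C$. Along each later one, the equations
of both $S$ and $X'$ vanish, so $N_i>m$. Since $\chi(C)=1-b_1(C)+r(f)$, we obtain
\begin{equation}\label{eq:lef}
\Lambda_k(f)=0\quad(1\le k<m),\qquad
\Lambda_m(f)=m\,\bigl(2-r(f)+b_1(C)\bigr).
\end{equation}
\end{para}

Together with \ref{cor:cycles}, this gives an explicit recipe.

\begin{proposition}\label{prop:formula}
If the link of $f$ is a rational homology sphere, then
\[
r(f)=2-\frac{\Lambda_{m(f)}(f)}{m(f)}.
\]
If moreover $r(f)\ne2$, then $m(f)=\min\{k\geq1:\Lambda_k(f)\ne0\}$.\qed
\end{proposition}

\begin{proof}[Proof of \ref{th:2}]
(a) Put $m=m(f)$ and $C=C(f)$. As $m<m(g)$, \eqref{eq:lef} applied to $g$ gives
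$\Lambda_m(f)=\Lambda_m(g)=0$. So $\chi(\setP^2\setminus C)=0$, that is,
$r(f)=2+b_1(C)$. By a theorem of de Jong and Steenbrink \cite{JS}, all the
components of a plane curve are rational if its complement has non-positive Euler
characteristic. Hence $b_1(C)=c(C)$, and $0\le c(C)\le c(f)$ by \ref{cor:cycles}.

(b) This is the second statement of \ref{prop:formula}.

(c) By \ref{prop:formula} we have $r(f)=r(g)$. By \ref{cor:1}, both curves are
one-point unions of this number of spheres.
\end{proof}

\subsection{The limits of the statements}

\begin{example}\label{ex:two}
The assumption $r\ne2$ cannot be dropped from \ref{th:2}(b). Let $a<p$ and $b<q$
be two coprime pairs. A'Campo's formula for the plane curve
$(z_1^a-z_2^p)(z_2^b-z_1^q)$ gives the characteristic polynomial
\[
(t-1)\,\frac{(t^{a(p+b)}-1)(t^{b(q+a)}-1)}{(t^{p+b}-1)(t^{q+a}-1)}.
\]
For $(a,p,b,q)=(6,7,1,10)$ and for $(3,14,2,5)$ this equals
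$(t-1)(t^{48}-1)/(t^8-1)$. By the Thom--Sebastiani theorem, the germs
\[
f=(z_1^6-z_2^7)(z_2-z_1^{10})+z_3^{11},\qquad
g=(z_1^3-z_2^{14})(z_2^2-z_1^5)+z_3^{11}
\]
satisfy $\Delta_f=\Delta_g$. Each eigenvalue is a $48$th root of unity times a
primitive $11$th root of unity. So $1$ is not an eigenvalue, and both links are
rational homology spheres. The initial forms are $z_1^6z_2$ and $z_1^3z_2^2$,
hence $m(f)=7$ and $m(g)=5$.

This is not a counterexample to Zariski's conjecture. Both germs are Newton
non-degenerate, so by \cite{BN} their oriented links differ.
\end{example}

\begin{example}
The homeomorphism in \ref{th:2}(c) need not extend to $\setP^2$. Braun and
N\'emethi \cite[\S3.2]{BN} exhibit the topologically trivial family
\[
z_1^3z_2+z_3^5+z_2^{11}+tz_1^2z_3^2,
\]
whose link is a rational homology sphere. Its tangent cone is supported on two
lines for $t=0$, and on a conic with a tangent line for $t\ne0$. The embeddings
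differ, while both curves are bouquets of two spheres.
\end{example}

\begin{remark}
The range of $r(f)$ in \ref{th:2}(a) cannot be narrowed by means of $\Lambda_m$
alone. Let $C$ consist of $r-1$ concurrent lines and one more general line, where
$r\geq2$. Then $b_1(C)=c(C)=r-2$. A superisolated germ $f$ with tangent cone $C$
has $c(f)=r-2$, and $\Lambda_{m(f)}(f)=0$ by \eqref{eq:lef}.
\end{remark}

\end{document}
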